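\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Re{\mathop{\rm Re}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\begin{document}

\title{Multipeakons and a theorem of Szeg\H{o}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The long-time behaviour of semi-infinite trains of Camassa-Holm peakons and
antipeakons with finitely many bands of continuous spectrum is found by means of an extremal
problem of Szeg\H{o} and Widom. On all but finitely many rays the positions
and heights of the peaks are determined with error $o(1)$. The scattering
shifts are given in closed form.
\end{abstract}

\bigskip

The shallow water equation of Camassa and Holm \cite{ch},
\begin{equation}\label{ch}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},
\end{equation}
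has weak solutions of the form
\begin{equation}\label{train}
u(x,t)=\sum_{j\ge0}p_j(t)\exp(-|x-x_j(t)|),\qquad x_0>x_1>\dots .
\end{equation}
For a finite sum, Beals, Sattinger and Szmigielski \cite{bss1}, \cite{bss2}
computed the $p_j$ and $x_j$ from formulas of Stieltjes. In the normalization
\eqref{ch} their asymptotic result reads
\begin{equation}\label{bss}
x_n(t)=c_nt+\log\mu_n+2\sum_{k<n}\log\Big|1-\frac{c_k}{c_n}\Big|+o(1),
\qquad t\to\infty ,
\end{equation}
where $c_0>c_1>\dots$ are the reciprocal eigenvalues of a string and the
$\mu_n$ are norming constants.

The resolution into peakons was later extended to decaying data with infinite
discrete spectrum \cite{li}, \cite{et}, \cite{eck}. Chang, Eckhardt and Kostenko
\cite{cek}, building on \cite{ek}, carried the closed form over to infinite
sums \eqref{train}, for which the spectrum may be continuous. For weights of
Laguerre and Jacobi type they found the behaviour of $x_n(t)$ for each fixed
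$n$, and they left open how far the class of measures can be enlarged. With
continuous spectrum, however, the peaks of fixed index describe only the edge of the
wave. For the trains considered here, its body is made of peaks whose index is
comparable to $t$. The corresponding region has been studied for smooth
solutions on a positive background \cite{min}, \cite{ygj}, but to our knowledge not for peakons.

The purpose of this note is to find the analogue of \eqref{bss} in the body of
the wave. We allow amplitudes of both signs, any finite number of bands, a
singular spectral component, and infinitely many eigenvalues. No smoothness of
the spectral density is assumed. The only requirement on it is Szeg\H{o}'s
condition, which is also necessary for the phase to be finite. In particular the result
covers every summable perturbation of a semi-infinite periodic train.

\medskip

The substitution $y=e^{-x}$ turns the spectral problem for \eqref{train} into a
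string with masses $m_j=p_je^{x_j}$ at the points $y_j=e^{-x_j}$, separated by lengths
$l_j=y_j-y_{j-1}$, where $y_{-1}=0$. The string is equivalent to the Jacobi matrix
$$
J_{jj}=\frac1{l_j}\Big(\frac1{m_{j-1}}+\frac1{m_j}\Big),\qquad
J_{j,j+1}=\frac{-1}{m_j\sqrt{l_jl_{j+1}}},\qquad \frac1{m_{-1}}=0 .
$$
Suppose that at $t=0$ this matrix is bounded and invertible. Let
$d\mu=w\,dc+d\mu_s$, with $\mu_s$ singular, be $e^{x_0}$ times the spectral
measure of $J^{-1}$ at the first coordinate vector.

We use the following facts from \cite{bss2}, \cite{cek}. (The orientation in
\cite{cek} differs by $(x,t)\to(-x,-t)$.) The data generate a global conservative
solution, along which $d\mu$ is replaced by $e^{ct}d\mu$. Put
$A_k=\int c^{-k}e^{ct}d\mu$, and let $\Delta^i_k$ be the $k\times k$ Hankel
determinant whose first entry is $A_i$. Then $\exp x_n=\Delta^0_{n+1}/\Delta^2_n$.
The function $u$ is continuous, vanishes at $+\infty$, satisfies $u_{xx}=u$ away
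from the $x_n$, and has height $u(x_n,t)=\dot x_n(t)$ at the peaks. This
description remains valid at collisions, when $x_n=x_{n+1}$.

A quotient of Gram determinants is a squared distance, so
\begin{equation}\label{min}
e^{x_n(t)}=\min\int|R(c)|^2e^{ct}\,d\mu(c),\qquad R(c)=P(c)/c^n,
\end{equation}
where $P$ runs over the monic polynomials of degree $n$.

We assume throughout that $\supp\mu$ is the disjoint union of a finite union $E$
of nondegenerate compact intervals and a finite or countable set $X$ of eigenvalues, with
\begin{equation}\label{blaschke}
\sum_{c\in X}\dist(c,E)^{1/2}<\infty .
\end{equation}
Note that $0\notin\supp\mu$. We write $b=\max E$.

\medskip

Fix $\tau>0$ and put $t=\tau n+\theta$. The weight on $|P|^2$ in \eqref{min} is
then $e^{-2nV}e^{\theta c}d\mu$, where
$$
V(z)=\log|z|-\tfrac12\tau\Re z .
$$
Let $\sigma$ be the probability measure on $E$ that minimizes
$$
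-\iint\log|c-c'|\,d\sigma(c)\,d\sigma(c')+2\int V\,d\sigma .
$$
Let $K$ be its support and $G(z)=\int\log(z-c)\,d\sigma(c)$. By
\cite[Chapter I]{st} there is a constant $\ell$ such that
\begin{equation}\label{frostman}
H=\Re G-V-\ell\quad\hbox{satisfies}\quad H=0\ \hbox{on }K,\qquad H\le0\ \hbox{on }E .
\end{equation}
Let $\mathcal V$ be the analytic continuation of $V$ from the real axis to
$\Re z\ne0$. Put $\Lambda=G-\mathcal V-\ell$, so that $H=\Re\Lambda$. The boundary
values on $K$ from above and below are $\Lambda_\pm=\pm i\pi\varphi$, where
$\varphi(c)=\sigma((c,\infty))$.

The next two lemmas adapt known facts about such measures; see \cite{dkm}, \cite{st}, \cite{br}.

\begin{lemma}\label{rational}
The function $q=(\Lambda')^2$ is rational. It has a double pole at $0$, and its
other poles are simple and lie at endpoints of $E$. The set $K$ is a finite union
of intervals, on which $\sigma$ has density $\rho=\pi^{-1}|q|^{1/2}$.
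\end{lemma}

\begin{proof}
Let $T$ be a real polynomial whose zeros are simple and are the endpoints of $E$.
If $k$ is a smooth real multiple of $T$, then $c\to c+\epsilon k(c)$ preserves $E$ for small
$\epsilon$. Minimality gives
$$
\iint\frac{k(c)-k(c')}{c-c'}\,d\sigma\,d\sigma=2\int V'k\,d\sigma ,
$$
and by linearity $k$ may be complex. Take $k(c)=T(c)/(z-c)$. Up to Laurent
polynomials in $z$, the two sides are $TG'^2$ and $2T\mathcal V'G'$. Hence $Tq$ is a
Laurent polynomial. The behaviour at $0$ and $\infty$ is read from $\Lambda'=G'-1/z+\tau/2$.
The Stieltjes inversion formula shows that $\sigma$ has density
$\pi^{-1}\max(-q,0)^{1/2}$.
\end{proof}

It follows that $H$ is H\"older continuous of order $\frac12$ near $\supp\mu$, and
that it has only finitely many real zeros outside $K$. We call a simple pole $\eta$ of $q$ a
{\it hard edge}. There $\Lambda$ is a conformal function of $(z-\eta)^{1/2}$, so that
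$H>0$ at all points near $\eta$ that are not in $K$. Define
$$
X_+=\{c\in X:H(c)>0\},\qquad X_0=\{c\notin K:H(c)=0,\ \mu(\{c\})>0\}.
$$
The set $X_0$ is finite. We say that $\tau$ is {\it exceptional} if $X_+$ has a limit
point that is not a hard edge. If $X$ is finite, no $\tau$ is exceptional.

Let $\Omega$ be the complement of $K$ in the Riemann sphere, $g(z,z')$ its Green
function, and $g(z)=g(z,\infty)$. Let $d\omega=\omega'dc$ be harmonic measure at
$\infty$, and $\bar c=\int c\,d\omega$. A subscript indicates that $K$ is replaced by another
set. We put $v(\tau)=2\ell/\tau$.

\begin{lemma}\label{rays}
We have $v(\tau)=\bar c-2g(0)/\tau$, and $v$ is an increasing homeomorphism of
$(0,\infty)$ onto $(-\infty,b)$. Each endpoint of $E$ gives rise to at most one
exceptional $\tau$. For $c\in X$, the quantity $H(c)/\tau$ is strictly decreasing in $\tau$.
\end{lemma}

\begin{proof}
Let $F\subset E$ be a finite union of intervals. Integrating \eqref{frostman}
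against $\omega_F$ gives $v\ge\bar c_F-2g_F(0)/\tau$, with equality for $F=K$. Thus $v$
is a convex function of $1/\tau$. Since $g_F(0)\ge g_E(0)>0$, it is strictly
increasing in $\tau$ and tends to $-\infty$ as $\tau\to0$. Short intervals $F$ ending at
$b$ show that $v\to b$ as $\tau\to\infty$.

Now let $\tau<\tau'$. The function $H_\tau/\tau-H_{\tau'}/\tau'$ is superharmonic on
the sphere outside $K_\tau$ and nonnegative on $K_\tau$, so it is nonnegative everywhere.
In view of its logarithmic pole at $0$,
$$
H_\tau/\tau\ge H_{\tau'}/\tau'+(1/\tau-1/\tau')\,g_E(\cdot,0).
$$
This proves the last assertion. If $\tau'$ is exceptional, the limit point in
question is an endpoint $\eta$ of $E$ with $H_{\tau'}(\eta)=0$, and $H_{\tau'}$ is
Lipschitz near $\eta$. The inequality shows that $H_\tau(\eta)=0$, and that $H_\tau(c)$ exceeds a
positive multiple of $|c-\eta|^{1/2}$ for $c$ near $\eta$ in the adjacent gap. Hence $\eta$ is a hard edge
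for every $\tau<\tau'$.
\end{proof}

From now on $\tau$ is not exceptional. Then \eqref{blaschke} implies the convergence of
the Blaschke product $B$ defined by $\log|B|=-\sum_{X_+}g(\cdot,c)$. Szeg\H{o}'s
condition on $K$ is
\begin{equation}\label{szego}
\int_K\log w\,d\omega>-\infty .
\end{equation}

Following Widom \cite{widom}, we replace the rational functions in \eqref{min} by
functions on $\Omega$. For $n\in\mathbb Z$, let $\mathcal R_n$ consist of the
meromorphic functions $R$ on $\Omega$ such that $z^nR$ is analytic in
$\mathbb C\setminus K$ and of Smirnov class near $K$, $R(\infty)=1$, and $R=0$ on $X_+$.
Assuming \eqref{szego}, define
\begin{equation}\label{model}
e^{\xi_n(t)}=\min_{\mathcal R_n}\|R\|_t^2,
\end{equation}
where
$$
\|R\|_t^2=\int_K\big(|R_+|^2+|R_-|^2\big)e^{ct}w\,dc+\sum_{c\in X_0}|R(c)|^2e^{ct}\mu(\{c\}).
$$
The classes increase with $n$, so $\xi_{n+1}\le\xi_n$. Let $u_v$ be the doubly infinite
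train with peaks of height $\dot\xi_n(t)$ at the points $\xi_n(t)$, and with $(u_v)_{xx}=u_v$
in between.

When $X_0$ is empty, \eqref{model} can be solved in closed form, as in \cite{widom}, \cite{sy}.
Let $K_0,\dots,K_r$ be the components of $K$, with endpoints
$\eta_1,\dots,\eta_{2r+2}$ and harmonic measures $\omega_i(z)$. Put
$Y(z)=\prod(z-\eta_k)^{1/2}\sim z^{r+1}$, and let $\kappa_j$ be the critical point of $g$ in
the $j$th gap. Then $\omega'=\prod|c-\kappa_j|/(\pi|Y|)$. Let $h$ be the harmonic
extension to $\Omega$ of $tc+\log(w/\omega')$, and let $2\pi h_i(t)$ be its flux out of $K_i$.
The $h_i$ are affine functions of $t$.

Choose a point $\gamma_j$ in each closed gap and a sign $\epsilon_j$, the two signs being
identified at the ends of the gap. By the Jacobi inversion theorem \cite{widom}, \cite{sy},
the left sides of
\begin{equation}\label{jacobi}
\frac12\sum_{j=1}^r\epsilon_j\omega_i(\gamma_j)\equiv
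n\,\omega_i(0)-\frac12h_i(t)-\sum_{c\in X_+}\omega_i(c)-\frac12\sum_{j=1}^r\omega_i(\kappa_j),
\quad 1\le i\le r,
\end{equation}
define a homeomorphism from the torus of such choices onto $\mathbb R^r/\mathbb Z^r$. All
terms are read modulo 1, and in this sense the sum over $X_+$ converges. So \eqref{jacobi} has a unique solution, which is
quasi-periodic in $n$ and $t$. Define $R_0$, with $R_0(\infty)>0$, by
\begin{align*}
\log|R_0(z)|={}&n\,g(z,0)+\log|B(z)|-\frac12h(z)\\
&+\frac12\sum_j\Big[\log\Big|\frac{z-\gamma_j}{z-\kappa_j}\Big|
-g(z,\kappa_j)-\epsilon_jg(z,\gamma_j)\Big].
\end{align*}
The flux of $g(\cdot,z')$ out of $K_i$ is $2\pi\omega_i(z')$, so \eqref{jacobi} says exactly
that $R_0$ is single valued.

Put $\Gamma=\prod(z-\gamma_j)$. On $K$ we have
$|R_0|^2e^{ct}w=|\Gamma/Y|/\pi$ and $(\Gamma/Y)_\pm=\mp i|\Gamma/Y|$. If $R\in\mathcal R_n$
has finite norm, then $R\Gamma/(R_0Y)$ is analytic off $K$ with integrable boundary values. Its residue at
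infinity gives $\langle R,R_0\rangle_t=2/R_0(\infty)$. Therefore $R_0/R_0(\infty)$ is the
minimizer, and the minimum is $2/R_0(\infty)^2$. That is,
\begin{align}\label{positions}
\xi_n(t)={}&\bar c\,t-2n\,g(0)+\int_K\log\frac{2w}{\omega'}\,d\omega
+2\sum_{c\in X_+}g(c)\nonumber\\
&+\sum_{j=1}^r\big[g(\kappa_j)+\epsilon_jg(\gamma_j)\big].
\end{align}
The derivative of $\xi_n$ is the mean of $c$ with respect to the density $|\Gamma/Y|/\pi$, namely
\begin{equation}\label{heights}
\dot\xi_n(t)=\frac12\sum_k\eta_k-\sum_j\gamma_j .
\end{equation}

If $X_0$ is not empty, the train $u_v$ carries solitons. In that case $\xi_n$ lies between the
two values of \eqref{positions} computed with $X_+$ and with $X_+\cup X_0$. So in all cases
\begin{equation}\label{rough}
\xi_n(t)-vt=\frac{2g(0)}{\tau}\,(t-\tau n)+\int_K\log w\,d\omega+O(1),
\end{equation}
uniformly in $n$, $t$ and $w$.

\begin{theorem}
Assume \eqref{blaschke}, and let $v=v(\tau)$, where $\tau$ is not exceptional. If
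\eqref{szego} holds, then for every $M>0$, as $t\to\infty$,
\begin{gather}
\max_{|t-\tau n|\le M}\big(|x_n(t)-\xi_n(t)|+|\dot x_n(t)-\dot\xi_n(t)|\big)\to0,\label{lagr}\\
\max_{|x-vt|\le M}|u(x,t)-u_v(x,t)|\to0 .\label{euler}
\end{gather}
If \eqref{szego} fails, then $x_n(t)-vt\to-\infty$, uniformly for $|t-\tau n|\le M$.
\end{theorem}

\begin{proof}
Assume \eqref{szego}. A {\it multiplicative} function is a multivalued analytic function
on $\Omega$ with single valued modulus. Its {\it character} in $\mathbb R^r/\mathbb Z^r$
records the change of its argument around $K_1,\dots,K_r$. We always use a branch defined outside the
convex hull of $K$. The multiplicative Smirnov functions with a given character and with boundary values
in $L^2(w)$ form a Hilbert space, on which evaluation at points of $\Omega$ is locally uniformly
bounded \cite{widom}.

For $\delta\in\mathbb R^r$ define $O_\delta$ by
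$$
\log|O_\delta|=\sum_i\delta_i(\omega_i-\omega_i(\infty)),\qquad O_\delta(\infty)=1.
$$
The period matrix of the $\omega_i$ is nonsingular. Hence multiplication by $O_\delta$
effects any desired change of character, and a small change requires only a small $\delta$.

Let $\nu(\alpha,\theta)$ be the minimum of $\|f\|^2_\theta$ over Smirnov functions of
character $\alpha$ that vanish on $X_+$ and have $f(\infty)=1$. The factors $O_\delta$ show that $\nu$
is continuous. It is also smooth in $\theta$. Indeed, on the space of functions of character $\alpha$ that vanish on $X_+$, we have
$\|f\|_\theta^2=\langle \mathcal A_\theta f,f\rangle_0$ with $\mathcal A_\theta$ positive,
invertible and analytic in $\theta$, and $1/\nu=\langle \mathcal A_\theta^{-1}k_\infty,k_\infty\rangle_0$,
where $k_\infty$ represents evaluation at $\infty$.

Let $\alpha_n$ be the character of $e^{-nG}$. The substitution $f=z^ne^{-nG}R$ gives
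\begin{align*}
\xi_n(\tau n+\theta)&=2n\ell+\log\nu(\alpha_n,\theta),\\
x_n(\tau n+\theta)&=2n\ell+\log I_n(\theta),\qquad
I_n(\theta)=\min_P\int|Pe^{-nG}|^2e^{2nH}e^{\theta c}\,d\mu .
\end{align*}
We shall prove that along any subsequence on which $\alpha_n\to\alpha$,
\begin{equation}\label{claim}
I_n(\theta)\to\nu(\alpha,\theta)\quad\hbox{for each }\theta .
\end{equation}
This implies \eqref{lagr}. In fact $\log I_n$ and $\log\nu(\alpha_n,\cdot)$ are minima of functions
whose second derivatives are variances of $c$, so they become concave when a fixed multiple of
$\theta^2$ is subtracted. If differentiable concave functions converge pointwise to a
differentiable limit, then they and their derivatives converge locally uniformly.

In proving \eqref{claim} we absorb $e^{\theta c}$ into $\mu$ and drop $\theta$. Constants $C$ are
independent of $n$.

\smallskip
{\it The lower bound.} Let $P_n$ be extremal and put $f_n=P_ne^{-nG}$, which is a bounded function on $\Omega$. We may suppose
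that $I_n$ has a finite limit. Passing to a subsequence, we may also suppose that $f_n$ converges,
weakly on the boundary and locally uniformly in $\Omega$, to a Smirnov function $f$ of character
$\alpha$. Then $f(\infty)=1$. Moreover $f=0$ on $X_+$, because $e^{2nH}\to\infty$ at each point of $X_+$.

On $K$ put
$$
y_n=f_{n+}e^{i\pi n\varphi}=f_{n-}e^{-i\pi n\varphi},\qquad
z_n=f_+e^{i\pi n\varphi}+f_-e^{-i\pi n\varphi}.
$$
Both $\int_Ky_n\bar z_nw\,dc$ and $\int_K|z_n|^2w\,dc$ tend to $\int_K(|f_+|^2+|f_-|^2)w\,dc$. For the
first this is weak convergence. For the second it is the Riemann-Lebesgue lemma, since
$\varphi'=-\rho\neq0$ almost everywhere on $K$. Applying the Schwarz inequality and adding the terms from $X_0$, we obtain
$\lim I_n\ge\|f\|^2\ge\nu(\alpha)$.

\smallskip
{\it Trial functions.} Let $Z$ be the finite set consisting of the endpoints of $K$ and the zeros of $q$
in $K$. Put $d(x)=\dist(x,Z)$ and
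$$
\mathcal L=\{x+iy:\ x\in K,\ |y|\le\epsilon\,d(x)\}.
$$
If $\epsilon$ is small, then $|q'/q|\le C/d$ in $\mathcal L$, and
$|\Lambda'(x+iy)-\Lambda'_\pm(x)|\le\frac12\pi\rho(x)$ there for $\pm y>0$. Hence there is an integer $s\geq1$ such that
\begin{equation}\label{lens}
H(x+iy)\ge\tfrac12\pi\rho(x)|y|\ge C^{-1}|y|^s\quad\hbox{in }\mathcal L .
\end{equation}
Fix $k=3s+1$.

Let $\zeta$ map $\Omega$ conformally onto a bounded domain $\Omega'$ whose boundary consists of analytic Jordan
curves. It continues analytically across each side of $K$, and at an endpoint $\eta$ it is analytic in
$(z-\eta)^{1/2}$. Put $\Theta=\prod(\zeta-\zeta_0)^{4k}$, where $\zeta_0$ runs over the boundary points that lie over $Z$. Our trial
functions are
$$
f=BO_\delta\Theta\,Q(\zeta),
$$
where $Q$ is rational with no poles in $\overline{\Omega'}$, and $\delta$ is fixed so that the
character is $\alpha$.

The function $-\log|B|$ is nonnegative and harmonic in each half plane and vanishes on $K\setminus Z$.
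Its Herglotz representation gives $(\log B_\pm)^{(j)}=O(d^{-j-1})$ there for $j\ge1$, so that
$B_\pm^{(j)}=O(d^{-2j})$. Consequently
\begin{equation}\label{flat}
|f_\pm^{(j)}(x)|\le Cd(x)^{k-j},\qquad 0\le j\le k,\quad x\in K\setminus Z .
\end{equation}

We claim that the minimizer $f_*$ for $\nu(\alpha)$ is a norm limit of trial functions for which
$\int_K(|f_+|^2+|f_-|^2)\,d\mu_s\to0$. Place the measure $|O_\delta\Theta|^2d\mu$ on both sides of $K$
and transfer it to a measure $\hat\mu$ on $\partial\Omega'$. The function $f_1=f_*/(BO_\delta\Theta)$ is
single valued and of Smirnov class. Regard it as an element of $L^2(\hat\mu)$ that is zero on the
singular part.

Suppose that $\phi\in L^2(\hat\mu)$ annihilates every $Q$. By the theorem of F.~and M.~Riesz for
finitely connected domains \cite{fisher}, $\phi\,d\hat\mu=F\,d\zeta$ with $F\in H^1(\Omega')$. Then $f_1F$ is a Smirnov function
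with integrable boundary values, so it lies in $H^1(\Omega')$, and $\int f_1\phi\,d\hat\mu=\int f_1F\,d\zeta=0$.
Thus $f_1$ is in the closure of the functions $Q$, which proves the claim.

Since evaluation at $\infty$ is continuous, it now suffices to show that every trial function with $f(\infty)=1$
satisfies
\begin{equation}\label{upper}
\limsup I_n\le\|f\|^2+2\int_K(|f_+|^2+|f_-|^2)\,d\mu_s .
\end{equation}

\smallskip
{\it An approximate polynomial.} Multiply $f$ by $O_{\delta_n}$, with $\delta_n\to0$, so that its character
becomes $\alpha_n$. These products converge uniformly to $f$ and satisfy \eqref{flat} uniformly; we still write $f$
for them. Let $\chi$ be smooth, supported in $[-1,1]$, and equal to 1 near 0. For $x+iy\in\mathcal L$ with $\pm y>0$, put
$$
\tilde f(x+iy)=\chi\Big(\frac y{\epsilon d(x)}\Big)\sum_{j<k}f_\mp^{(j)}(x)\frac{(iy)^j}{j!},
$$
and put $\tilde f=0$ outside $\mathcal L$. By \eqref{flat}, $|\bar\partial\tilde f|\le C|y|^{k-1}$. Define
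$$
\Phi=e^{nG}\big(f+\tilde fe^{-2n\Lambda}\big).
$$
Both boundary values of $\Phi$ on $K$ equal $f_+e^{nG_+}+f_-e^{nG_-}$. Hence $\Phi$ is continuous in
$\mathbb C$, locally Lipschitz off $Z$, analytic off $\mathcal L$, and equal to $z^n+O(z^{n-1})$ at infinity.
By \eqref{lens},
\begin{equation}\label{dbar}
|\bar\partial\Phi|\,e^{-n(V+\ell)}\le C|y|^{k-1}e^{-nH}\le Cn^{-3}\quad\hbox{in }\mathcal L .
\end{equation}

\smallskip
{\it A subharmonic weight.} We must correct $\Phi$ to a polynomial, with an error that is small even at the
points of $X_+$. There may be infinitely many of these, and their weights are exponentially large.

About each limit point $\eta$ of $X_+$ take a small disc $D_\eta$. Since $\eta$ is a hard edge, we can arrange that $H>0$ on
$\overline{D_\eta}\setminus K$, that $\overline{D_\eta}\cap Z=\{\eta\}$, and that $B\ne0$ on $\partial D_\eta$. Near
$\partial D_\eta$ we then have $-\log|B|\le CH$. So for large $n$ the open set
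$$
\Big\{z\in\bigcup D_\eta\setminus K:\ nH(z)+\log|B(z)|<0\Big\}
$$
stays a fixed distance from the circles $\partial D_\eta$. Let $S$ be the union of those components of this set that meet
$\mathcal L$, and put
$$
W=0\ \hbox{ on }S,\qquad W=nH+\log|B|\ \hbox{ elsewhere}.
$$
Then $W\le nH$ everywhere, and $W\ge-C$ on $\mathcal L\setminus Z$.

Off $K\cup\{0\}$ the function $W$ is subharmonic, for it is continuous (with values in $[-\infty,\infty)$), it is constant on the open set $S$, and it majorizes a
subharmonic function with which it agrees off $S$. Near a point of $K\cap D_\eta$ other than $\eta$, it equals
$\max(nH+\log|B|,0)$ and vanishes on $K$, so it is subharmonic there too. The point $\eta$ is removable, since $W$ is bounded above near it.

On the rest of $K$, the Riesz measure of $W$ is $n\sigma-\varsigma$, where $\varsigma$ comes from $B$ and has density at most
$C\omega'$. Let $\varsigma_0$ be the restriction of $\varsigma$ to a fixed neighbourhood of the remaining points of $Z$,
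so small that its mass is at most $\frac12$. Away from $Z$ the density $\rho$ is bounded below, so
$n\sigma-\varsigma+\varsigma_0\ge0$ on this part of $K$ for large $n$. Therefore
$$
\psi(z)=n(V(z)+\ell)+W(z)+\int\log|z-c|\,d\varsigma_0(c)
$$
is subharmonic in $\mathbb C$, the singularities at $0$ cancelling. The last term is continuous and independent of $n$, and
$\psi\le(n+\frac12)\log|z|+O(1)$ at infinity.

At a point of $X_+\setminus S$, the function $e^{-2\psi}$ is not locally integrable. At every other
$c\in\supp\mu$ we have, uniformly,
\begin{equation}\label{beurling}
W(z)\le Cn|z-c|^{1/2}\le C\quad\hbox{for }|z-c|\le n^{-2}.
\end{equation}
If $c\notin X_+$, this follows from $H(c)\le0$ and the H\"older continuity of $H$. Suppose that
$c\in X_+\cap S\cap D_\eta$, and put $d_0=|c-\eta|=\dist(c,\mathcal L)$. For $|z-c|\ge d_0$, use
$W\le nH\le Cn|z-\eta|^{1/2}$. In the disc $|z-c|<d_0$, the function $W$ is subharmonic and at most $Cnd_0^{1/2}$.
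By the definition of $S$, it vanishes on a curve joining $c$ to the boundary of this disc. Beurling's projection
theorem \cite{gm} then gives $W\le Cnd_0^{1/2}(|z-c|/d_0)^{1/2}$, which is \eqref{beurling}.

\smallskip
{\it The correction.} For a subharmonic $\psi$, H\"ormander's theorem \cite[Theorem 4.2.6]{hor} provides a solution of
$\bar\partial\Psi=\bar\partial\Phi$ with
$$
\int_{\mathbb C}|\Psi|^2e^{-2\psi}(1+|z|^2)^{-1/2}\le2\int_{\mathbb C}|\bar\partial\Phi|^2e^{-2\psi}(1+|z|^2)^{3/2}.
$$
By \eqref{dbar} and the lower bound for $W$ on $\mathcal L$, the right side is at most $Cn^{-6}$. Near infinity $\Psi$ is analytic, and
the convergence of the left side forces $\Psi=O(z^{n-1})$. Thus $P=\Phi-\Psi$ is a monic polynomial of degree $n$.

The convergence also forces $\Psi=0$ on $X_+\setminus S$. At any other $c\in\supp\mu$, let $D$ be the disc
$|z-c|<n^{-2}$ and put $\Psi_1=\Psi e^{-n(\mathcal V+\ell)}$. The Cauchy-Pompeiu formula, with \eqref{dbar} and
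\eqref{beurling}, gives
$$
|\Psi_1(c)|\le Cn^2\|\Psi_1\|_{L^2(D)}+Cn^{-2}\sup_D|\bar\partial\Psi_1|\le C/n .
$$
So, with a uniform error $O(1/n)$, the function $|P|e^{-n(V+\ell)}$ equals
$|f_+e^{i\pi n\varphi}+f_-e^{-i\pi n\varphi}|$ on $K$ and $|f|e^{nH}$ on the rest of $\supp\mu$. The latter expression vanishes on
$X_+$, is bounded, and tends to zero wherever $H<0$. The Riemann-Lebesgue lemma and dominated convergence now give
\eqref{upper}. This proves \eqref{claim}, and with it \eqref{lagr}.

\smallskip
{\it The wave profile.} Let $R_n$ be the minimizer in \eqref{min}. Then $R_n-R_{n+1}$ is orthogonal to $R_{n+1}$,
so the corresponding unit vectors have inner product $e^{-(x_n-x_{n+1})/2}$. Since $\dot x_n$ is the mean of
$c$ with respect to $|R_n|^2e^{ct}d\mu$, it follows that
$$
|\dot x_n|\le C,\qquad|\dot x_n-\dot x_{n+1}|\le C(x_n-x_{n+1})^{1/2}.
$$
The same holds for the $\xi_n$. In particular $u_v$ is well defined at collisions.

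By \eqref{rough} and \eqref{lagr}, the window $|x-vt|\le M$ lies between two peaks for which $|t-\tau n|$ is bounded. The
number and spacing of the peaks between these two are bounded. The last inequalities bound the $H^1$ norms of $u$ and $u_v$ on each interval between
such peaks, so both functions are uniformly H\"older continuous there. Hence \eqref{lagr} implies that $u-u_v\to0$ at the peaks of
both trains. Between consecutive points of this combined set, $(u-u_v)_{xx}=u-u_v$, and \eqref{euler} follows from the maximum
principle.

Finally, suppose that \eqref{szego} fails. Replacing $w$ by $w+\epsilon$ on $K$ increases $x_n$. Applying \eqref{lagr} and
\eqref{rough} to the new measure, we get
$\limsup(x_n-vt)\le C+\int_K\log(w+\epsilon)\,d\omega$, with $C$ independent of $\epsilon$. Now let $\epsilon\to0$.
\end{proof}

By Lemma \ref{rays} the theorem covers all but finitely many rays with $v<b$. The rays with $v>b$ are elementary. Let
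$c_0>c_1>\dots$ be the points of $X$ above $b$. The choice $P=\prod_{k<n}(c-c_k)$ in \eqref{min} gives \eqref{bss} as an upper
bound, with $\mu_n=\mu(\{c_n\})$. The extremal polynomial must then tend to zero at $c_0,\dots,c_{n-1}$, so it tends to this
product. Thus \eqref{bss} holds and $\dot x_n\to c_n$. If there are only $N$ such points, then $x_N\le bt+O(1)$. On a ray with $v>b$ one therefore sees a
single peakon or nothing.

The scattering shifts can be read from \eqref{positions}. By Lemma \ref{rays}, if an eigenvalue $c$ belongs to $X_+$ on one ray,
then it does so on every ray farther to the left. Its presence translates the phases \eqref{jacobi} by $-\omega_i(c)$ and adds $2g(c)$ to the
positions. If we count the soliton as one of the peaks, and so replace $n$ by $n+1$, the shift becomes
\begin{equation}\label{shift}
2g(c)-2g(0)=2\int_K\log\Big|1-\frac c{c'}\Big|\,d\omega(c').
\end{equation}
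This is the two-body shift in \eqref{bss}, averaged over $K$. Likewise the speed $c_n$ in \eqref{bss} is replaced by the average $\bar c$, and
$\log\mu_n$ by the Szeg\H{o} integral.

The hypotheses can be checked from the initial data. Suppose that $p_j$ and $x_j-x_{j+1}$ differ by summable sequences
from periodic sequences with nonzero terms. Then $J$ is a summable perturbation of a periodic matrix. The formal solution
$\sqrt{l_j}$ of $J\phi=0$ grows exponentially, as does its counterpart for the periodic matrix, so $J$ is invertible. For such
perturbations Frank and Simon \cite{fs} proved \eqref{blaschke} and
$$
\int_E\dist(c,\mathbb R\setminus E)^{-1/2}\log w\,dc>-\infty;
$$
both conditions are unaffected by passing from $J$ to $J^{-1}$. On compact subsets of the interior of the essential spectrum the periodic transfer
matrices are uniformly bounded. Hence so are the perturbed ones, and so are the orthonormal polynomials $\phi_n$ of $J$. The spectral
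measure of $J$ is the weak limit of $\pi^{-1}(J_{n-1,n}^2\phi_n^2+\phi_{n-1}^2)^{-1}d\lambda$ \cite{simon}, so $w$ is locally bounded
below in the interior of $E$. Thus \eqref{szego} holds for every $\tau$, and \eqref{euler} holds on all but finitely many rays with $v<b$.

\medskip

The simplest example is a uniform train released into still water,
$$
u(x,0)=p\sum_{j\ge0}e^{-|x+jL|},\qquad p,\,L>0 .
$$
Here the entries of $J$ are constant after the first row, and the continued fraction can be summed. With $k=e^{-L/2}$ and
$p(1-k^2)\lambda=(1-kz)(1-k/z)$, $|z|<1$, the first diagonal entry of $(J-\lambda)^{-1}$ is $p(1-k^2)z/(k(1-kz)^2)$. Hence $X$ is
empty, $E=[a,b]$, and
$$
d\mu=\frac{2\sqrt{(c-a)(b-c)}}{\pi(\sqrt b-\sqrt a)^2\,c}\,dc,\qquad
a=p\tanh\frac L4,\quad b=p\coth\frac L4 .
$$
On an interval $[\beta,\beta']$ with midpoint $\bar c$, the signed measure of mass one for which $H$ is constant is
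$N(c)\,d\omega/c$, where
$$
N(c)=\sqrt{\beta\beta'}+\tfrac12\tau c\,(c-\bar c),\qquad\Lambda'(z)=\frac{N(z)}{zY(z)} .
$$

Suppose first that $b\le3a$, that is, $L\ge2\log(2+\sqrt3)$. For $a\le\beta<b$ take $\beta'=b$ and
$$
\tau=\frac{4\sqrt b}{\sqrt\beta\,(b-\beta)},\qquad
L_\beta=2\log\frac{\sqrt b+\sqrt\beta}{\sqrt b-\sqrt\beta}.
$$
The zeros of $N$ are then $\beta$ and $(b-\beta)/2\le a$. So $N\ge0$ on $[\beta,b]$ and $H<0$ on $[a,\beta)$, which shows that
$K=[\beta,b]$. On the ray $v=\frac12(\beta+b)-L_\beta/\tau$, formula \eqref{positions} gives
\begin{equation}\label{dam}
x_n(t)=\frac{\beta+b}2\,t-nL_\beta+
\log\frac{(b-\beta)^{3/2}\big(\sqrt{b-a}+\sqrt{\beta-a}\big)}{(\sqrt b+\sqrt\beta)^2(\sqrt b-\sqrt a)^2}+o(1).
\end{equation}
The limit is the uniform train with spacing $L_\beta$ and amplitude $\sqrt{\beta b}$. At $\beta=a$ the constant term
vanishes and $L_\beta=L$. For smaller $\tau$ we have $K=E$, and the original train travels on without a shift.

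If $b>3a$, then for $[\beta,\beta']=E$ the minimum of $N$ occurs at the interior point $(a+b)/4$. So $K=E$ exactly when
$\tau\le32\sqrt{ab}/(a+b)^2$. For slightly larger $\tau$, the set $K$ is close to $E$, by the weak continuity of $\sigma$. It cannot be an interval, since $N$ would be
positive at both ends, and these would be hard edges. On the other hand, $zY\Lambda'$ is a polynomial of degree $r+2$ that vanishes at both ends of
each gap and, by Rolle's theorem, inside it. Hence $r=1$. A sufficiently dense uniform train therefore develops a region of
two-phase oscillations, described by \eqref{jacobi}--\eqref{heights}.

We have treated only $t\to+\infty$. The limit $t\to-\infty$ follows from the symmetry $u(x,t)\to-u(x,-t)$, which reflects $\mu$. The
theorem is a statement about each ray separately. It gives no rate of convergence and no uniformity in $v$, and it makes no assertion
about the exceptional rays or the ray $v=b$.

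\bigskip

{\bf Acknowledgement} The use of an equilibrium problem for integrable flows goes back to Lax and Levermore \cite{ll}. The extremal
problem on $\Omega$ and the idea of the lower bound are Widom's. For a fixed measure, his theorem was extended to infinitely many
mass points in \cite{py} and \cite{csz}, and the idea of taming $B$ by a factor that vanishes at the edges is due to Peherstorfer and
Yuditskii. Varying weights of Szeg\H{o} class on one interval are treated in \cite{totik}, \cite{ady}, \cite{dy}, and analytic varying weights
on several intervals in \cite{dkmvz}. Nonanalytic extensions were applied to orthogonal polynomials in \cite{mm}, and H\"ormander's
estimate in \cite{hw}.

\end{document}
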